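\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\title[Clustering of large deviations: a short proof]{Clustering of large
deviations in heavy-tailed moving averages: a short proof in the
short-memory case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How long does a large deviation of a sliding average last? For moving average
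processes with summable coefficients and regularly varying noise,
\cite{wang2025} showed that a deviation of the average of $n$ observations is
caused by one noise vector, and found the limit law of the endpoints of the
resulting cluster. We give a short and elementary proof of both theorems,
under the original assumptions. A single estimate compares all the relevant
sliding sums with sums of the large noise vectors, and the cluster is then read
off deterministically. The argument also shows that the length of the cluster
differs from $n$ by a stochastically bounded amount.
\end{abstract}

\maketitle

\section{Introduction}

A system that is monitored through a sliding average seldom raises an isolated
alarm. Neighboring windows share most of their observations, so an unusual
average tends to be one of a run of unusual averages. The length of the run
measures how long the system stays in a dangerous state.

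This length depends on what caused the alarm. With light tails the cause is a
small simultaneous shift in many inputs, and for short memory moving averages
\cite{chakrabarty2024} showed that the cluster stays finite as the window
grows. With power tails the cause is one huge input, a mechanism known as the
``catastrophe principle''. The alarm should then last as long as that input
remains in the window. \cite{wang2025} proved this for short memory moving
averages. Their later paper, \cite{wang2026}, treats long memory, where the
limits are different. The purpose of the present paper is to give a simpler
proof of the short memory results.

Consider the $\RR^d$-valued process
\begin{equation}\label{e:ma}
X_k=\sum_{l\in\ZZ}A_lZ_{k-l},\qquad k\in\ZZ .
\end{equation}
The noise vectors $(Z_i)$ are i.i.d., have mean zero, and are regularly varying
with exponent $\alpha>1$: as $u\to\infty$,
\begin{equation}\label{e:rv}
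\frac{P(Z_0\in u\,\cdot)}{P(\|Z_0\|>u)}\to\nu(\cdot)
\quad\text{vaguely on }[-\infty,\infty]^d\setminus\{0\},
\end{equation}
where $\nu$ is a Radon measure with $\nu(c\,\cdot)=c^{-\alpha}\nu(\cdot)$ for
$c>0$. The coefficients are nonrandom $d\times d$ matrices such that
\begin{equation}\label{e:coef}
a:=\sum_{l\in\ZZ}\|A_l\|<\infty
\qquad\text{and}\qquad
\cA:=\sum_{l\in\ZZ}A_l\ \text{ is invertible}.
\end{equation}
For a failure set $\Gamma\subset\RR^d$, the sliding sums and the rare events
are
\[
S_j^n=\sum_{k=j}^{j+n-1}X_k,\qquad B_j(n,\Gamma)=\{S_j^n\in n\Gamma\},
\qquad j\in\ZZ .
\]
The problem is to describe the noise, and the neighboring events, given
$B_0(n,\Gamma)$.

The proof in \cite{wang2025} starts from the functional large deviation theorem
for random walks of \cite{hult2005}. It controls weighted sums of the noise by
Prokhorov's inequality and the Potter bounds, separately for $\alpha>2$ and
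$\alpha\le2$. It then shows that five probabilities are asymptotically
equivalent, extends this to ranges of windows by the ergodic theorem, and gives
a further argument for each of the two theorems.

We replace these steps by one pathwise estimate, Lemma~\ref{l:compare}. It says
that, outside an event much rarer than $B_0(n,\Gamma)$, the sum $S_j^n$ is
close to $\cA$ times the sum of the large noise vectors in its window. This
holds simultaneously for all $|j|\le n$, except when a large noise vector sits
near an end of the window. Since there is essentially never more than one large
noise vector, both theorems follow by inspection. The estimate needs only the
inequalities of Markov and Jensen and basic facts about regular variation. No
large deviation theorem is assumed, even for i.i.d.\ sums, and all $\alpha>1$
are treated together.

\begin{remark}\label{r:credit}
The individual tools are classical. Truncation followed by an exponential
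moment bound is the method of \cite{fuk1971}, and Lemma~\ref{l:exp} is a crude
form of their estimate. Viewing the sums of a moving average as a filter
applied to sums of the noise is a familiar device; see e.g.\ \cite{davis1985}.
Cutting the filter at a growing lag, and separating the cases of no, one and
several large noise vectors, appears in \cite{hult2010}. That paper and
\cite{mikosch2000} contain earlier large deviation results for partial sums of
linear processes. The simplification here comes from combining these tools into
a bound that is uniform over the windows.
\end{remark}

Vectors carry the Euclidean norm and matrices the corresponding operator norm.
The unit mass at $z$ is $\epsilon_z$, and $\Rightarrow$ denotes weak
convergence. Throughout,
\[
p_n=P(\|Z_0\|>n),\qquad \sigma(F)=\nu(\cA^{-1}F),\qquad
P_n=P\bigl(\,\cdot\mid B_0(n,\Gamma)\bigr).
\]

Section~\ref{s:main} states the two theorems and a proposition that implies
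them. The pathwise estimate is established in Section~\ref{s:prelim} and the
proposition in Section~\ref{s:prop}. The theorems are deduced in
Sections~\ref{s:thm1} and~\ref{s:thm2}. The Appendix contains the exponential
moment calculation.

\section{Main results}\label{s:main}

The failure sets are the same as in \cite{wang2025}.

\begin{assumption}\label{a:set}
The set $\Gamma\subset\RR^d$ is measurable and at a positive distance from the
origin, with $\sigma(\Gamma)>0$ and $\sigma(\partial\Gamma)=0$.
\end{assumption}

Let $U$ be uniform on $(0,1)$, and let $X$ be independent of $U$ with law
\[
\mu(\cdot)=\sigma(\Gamma\cap\cdot)/\sigma(\Gamma).
\]
The next two statements are Theorems 2.1 and 2.2 of \cite{wang2025}. The first
identifies the cause of the rare event. It concerns Radon point measures on
$\mathbb E=\RR\times([-\infty,\infty]^d\setminus\{0\})$, with the vague
topology; points outside $\mathbb E$ are discarded.

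\begin{theorem}\label{t:pp}
Let $\Gamma$ satisfy Assumption~\ref{a:set}. Under $P_n$, as $n\to\infty$,
\[
N_n:=\sum_{i\in\ZZ}\epsilon_{(i/n,\,\cA Z_i/n)}\Rightarrow\epsilon_{(U,X)} .
\]
\end{theorem}

The second describes the cluster. For a set $\Psi\subset\RR^d$ put
\[
J_n^{\Psi,+}=\inf\{j\ge0:S_j^n\notin n\Psi\},\qquad
J_n^{\Psi,-}=\sup\{j<0:S_j^n\notin n\Psi\}.
\]

\begin{theorem}\label{t:cluster}
Let $\Gamma$ and $\Psi$ satisfy Assumption~\ref{a:set}. Under $P_n$, as
$n\to\infty$,
\[
\bigl(J_n^{\Psi,+}/n,\,-J_n^{\Psi,-}/n\bigr)\Rightarrow\one_\Psi(X)\,(U,1-U).
\]
Thus the limit is $(U,1-U)$ with probability $\mu(\Psi)$ and $(0,0)$ otherwise.
For $\Psi=\Gamma$ it is $(U,1-U)$.
\end{theorem}

Both theorems follow from a proposition that names the responsible noise
vector. Its position and its scaled value are
\[
\tau_n=\inf\{i\ge0:\cA Z_i\in n\Gamma\},\qquad \xi_n=\cA Z_{\tau_n}/n .
\]
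We consider only $n$ so large that $\pi_n:=P(\cA Z_0\in n\Gamma)>0$. Then
$\tau_n$ is a.s.\ finite.

\begin{proposition}\label{p:key}
Let $\Gamma$ and $\Psi$ satisfy Assumption~\ref{a:set}, and let $m=m_n$ be
positive integers with $m\to\infty$ and $m/n\to0$. The following hold as
$n\to\infty$.
\begin{enumerate}
\item $P\bigl(B_0(n,\Gamma)\,\triangle\,\{\tau_n<n\}\bigr)=o(np_n)$, and
$P(B_0(n,\Gamma))\sim\sigma(\Gamma)\,np_n$.
\item Under $P_n$, $(\tau_n/n,\xi_n)\Rightarrow(U,X)$.
\item For each $\rho>0$, with $P_n$-probability tending to $1$,
\begin{equation}\label{e:alone}
\|\cA Z_i\|\le\rho n\quad\text{for all $i\ne\tau_n$ with $|i|\le n/\rho$}.
\end{equation}
\item With $P_n$-probability tending to $1$,
\begin{equation}\label{e:ends}
\bigl\|(J_n^{\Psi,+},-J_n^{\Psi,-})
-\one_\Psi(\xi_n)\,(\tau_n,\,n-\tau_n)\bigr\|_\infty\le m+1 .
\end{equation}
\end{enumerate}
\end{proposition}

Part 1 is also in \cite{wang2025}, and is proved afresh here.
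Theorem~\ref{t:cluster} implies that the cluster has length $n+o(n)$ in
probability. Because $m$ may grow arbitrarily slowly, part 4 gives more.

\begin{corollary}\label{c:tight}
Let $\Gamma$ satisfy Assumption~\ref{a:set}, and put
$L_n=J_n^{\Gamma,+}-J_n^{\Gamma,-}$. Then
\[
\lim_{K\to\infty}\limsup_{n\to\infty}P_n(|L_n-n|>K)=0 .
\]
\end{corollary}

\section{Preliminary calculations}\label{s:prelim}

We first record what is needed from regular variation; see Theorem 0.6 and
Proposition 3.12 in \cite{resnick1987}. The function $P(\|Z_0\|>u)$ is
regularly varying with exponent $-\alpha$. Hence $p_n=n^{-\alpha+o(1)}$, so
that $np_n\to0$, and $E\|Z_0\|^r<\infty$ for $0<r<\alpha$. Karamata's theorem
gives $E\|Z_0\|\one(\|Z_0\|>u)\sim\frac{\alpha}{\alpha-1}uP(\|Z_0\|>u)$.
Therefore, for fixed $\delta>0$,
\begin{equation}\label{e:karamata}
P(\|Z_0\|>\delta n)=O(p_n),\qquad E\|Z_0\|\one(\|Z_0\|>\delta n)=O(np_n).
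\end{equation}
By homogeneity $\nu$ has no mass at infinity. So \eqref{e:rv} and the
portmanteau theorem give, for measurable $F\subset\RR^d$ bounded away from the
origin,
\begin{equation}\label{e:port}
\sigma(F^\circ)\le\liminf_{n\to\infty}\frac{P(\cA Z_0\in nF)}{p_n}
\le\limsup_{n\to\infty}\frac{P(\cA Z_0\in nF)}{p_n}\le\sigma(\bar F)<\infty .
\end{equation}
In particular, $\pi_n\sim\sigma(\Gamma)p_n$.

Given $\delta>0$, call an index $i$ \emph{large} if $\|Z_i\|>\delta n$.
Suppressing $n$ and $\delta$ in the notation, set
\[
\hat Z_i=Z_i\one(\|Z_i\|>\delta n),\qquad
W_j=\sum_{i=j}^{j+n-1}\hat Z_i,\qquad
V_j=\sum_{i=j}^{j+n-1}(Z_i-\hat Z_i).
\]
The first lemma concerns only the i.i.d.\ noise. It is proved in the Appendix.

\begin{lemma}\label{l:exp}
For each $c>0$ and all sufficiently small $\delta>0$,
\[
E\exp\Bigl(\frac{c\log n}{n}\,\|V_0\|\Bigr)=O(1),\qquad n\to\infty .
\]
\end{lemma}

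The second lemma is the only place where the moving average structure enters.
With $m$ as in Proposition~\ref{p:key}, call $j$ \emph{clear} if no large index
is within distance $m$ of $j$ or of $j+n$.

\begin{lemma}\label{l:compare}
For each $\eta>0$ and all sufficiently small $\delta>0$, there are events $H_n$
with $P(H_n^c)=o(np_n)$ on which
\[
\|S_j^n-\cA W_j\|\le\eta n\quad\text{for every clear $j$ with $|j|\le n$}.
\]
\end{lemma}

\begin{proof}
The series \eqref{e:ma} converges absolutely a.s., and summing it over the
window gives $S_j^n=\sum_lA_l(V_{j-l}+W_{j-l})$. Hence
\[
S_j^n-\cA W_j=\sum_{l}A_lV_{j-l}+\sum_{l}A_l(W_{j-l}-W_j).
\]
If $j$ is clear, shifting its window by at most $m$ neither adds nor removes a
large index, so $W_{j-l}=W_j$ for $|l|\le m$. For clear $j$ with $|j|\le n$ we
thus have $\|S_j^n-\cA W_j\|\le Q_j+R$, where
\[
Q_j=\sum_l\|A_l\|\,\|V_{j-l}\|,\qquad
R=\sum_{|l|>m}\|A_l\|\sum_{|i|\le2n}\bigl(\|\hat Z_{i-l}\|+\|\hat Z_i\|\bigr).
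\]
Let $H_n$ be the event that $R$ and all the $Q_j$, $|j|\le n$, are at most
$\eta n/2$.

Put $c=2a(\alpha+1)/\eta$, and let $\delta$ be small enough for
Lemma~\ref{l:exp}. The variable $Q_j/a$ is a convex combination of variables
distributed as $\|V_0\|$. By the inequalities of Markov and Jensen,
\[
P(Q_j>\eta n/2)
\le n^{-\alpha-1}E\exp\Bigl(\frac{c\log n}{n}\,\frac{Q_j}{a}\Bigr)
\le n^{-\alpha-1}E\exp\Bigl(\frac{c\log n}{n}\,\|V_0\|\Bigr)
=O(n^{-\alpha-1}).
\]
The sum of these probabilities over $|j|\le n$ is $O(n^{-\alpha})=o(np_n)$.
Finally, by \eqref{e:coef}, \eqref{e:karamata} and $m\to\infty$,
\[
P(R>\eta n/2)\le\frac{2ER}{\eta n}
=\frac{4(4n+1)}{\eta n}\,E\|\hat Z_0\|\sum_{|l|>m}\|A_l\|=o(np_n). \qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{p:key} and Corollary \ref{c:tight}}
\label{s:prop}

Write $B=B_0(n,\Gamma)$. Fix $0<\eta\le1/3$ smaller than the distance from the
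origin to $\Gamma\cup\Psi$, and take $\delta\le\eta/a$ small enough for
Lemma~\ref{l:compare}. Then
\begin{equation}\label{e:small}
\text{if $i$ is not large, then $\|\cA Z_i\|\le\eta n$, and so
$\cA Z_i\notin n\Gamma$.}
\end{equation}
Let $D_\eta$ be the closed $\eta$-neighborhood of
$\partial\Gamma\cup\partial\Psi$. It is bounded away from the origin, and
$\sigma(D_\eta)\downarrow\sigma(\partial\Gamma\cup\partial\Psi)=0$ as
$\eta\downarrow0$.

Let $G_n$ be the event that $H_n$ occurs and
\begin{itemize}
\item[(a)] at most one index in $[-n/\eta,n/\eta]$ is large;
\item[(b)] no large index is within distance $m+1$ of $0$ or of $n$;
\item[(c)] $\cA Z_i/n\notin D_\eta$ for $0\le i<n$.
\end{itemize}
By union bounds, these conditions fail with probabilities $O(n^2p_n^2)$,
$O(mp_n)$ and at most $nP(\cA Z_0\in nD_\eta)$, respectively. The first two are
$o(np_n)$, so \eqref{e:port} yields
\begin{equation}\label{e:good}
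\limsup_{n\to\infty}\frac{P(G_n^c)}{np_n}\le\sigma(D_\eta).
\end{equation}

We now argue deterministically on $G_n$, for $n$ so large that $m\le n$.
Suppose first that $[0,n)$ contains no large index. Then $\tau_n\ge n$ by
\eqref{e:small}. Also $W_0=0$, and $j=0$ is clear by (b), so
$\|S_0^n\|\le\eta n$ and $B$ does not occur.

Suppose next that $k\in[0,n)$ is large, and put $x=\cA Z_k/n$. By (a), $k$ is
the only large index in $[-3n,3n]$. For $|j|\le n$ it follows that
$\cA W_j=nx\,\one(k-n<j\le k)$, and that $j$ is clear unless it is within
distance $m$ of $k$ or of $k-n$. By (b), $m+1<k<n-m-1$. Lemma~\ref{l:compare}
therefore gives
\begin{align}
\|S_j^n/n-x\|&\le\eta\quad\text{for }k-n+m<j<k-m,\label{e:in}\\
\|S_j^n/n\|&\le\eta\quad\text{for $j=k+m+1$ and $j=k-n-m-1$}.\label{e:out}
\end{align}
All these $j$ lie in $[-n,n]$, and the range in \eqref{e:in} contains $-1$ and
$0$. By (c), the closed ball of radius $\eta$ around $x$ misses
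$\partial\Gamma$. Being connected, it lies entirely in $\Gamma$ or entirely in
$\Gamma^c$, and the same is true for $\Psi$. We draw three conclusions.
\begin{itemize}
\item By \eqref{e:in} with $j=0$, $B$ occurs if and only if $x\in\Gamma$. By
\eqref{e:small} this is equivalent to $\tau_n<n$, and in that case
$(\tau_n,\xi_n)=(k,x)$.
\item If $x\notin\Psi$, then \eqref{e:in} with $j=0,-1$ gives $J_n^{\Psi,+}=0$
and $J_n^{\Psi,-}=-1$.
\item If $x\in\Psi$, then $S_j^n\in n\Psi$ for all $j$ in \eqref{e:in}, and
$S_j^n\notin n\Psi$ for both $j$ in \eqref{e:out}. Hence
$|J_n^{\Psi,+}-k|\le m+1$ and $|J_n^{\Psi,-}-(k-n)|\le m+1$.
\end{itemize}
To summarize, $B$ and $\{\tau_n<n\}$ coincide on $G_n$. On $G_n\cap B$ the
bound \eqref{e:ends} holds, and by (a) and \eqref{e:small} so does
\eqref{e:alone}, for every $\rho\ge\eta$.

Letting $\eta\downarrow0$ in \eqref{e:good}, we obtain
$P(B\,\triangle\,\{\tau_n<n\})=o(np_n)$. Since $n\pi_n\to0$,
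\[
P(\tau_n<n)=1-(1-\pi_n)^n\sim n\pi_n\sim\sigma(\Gamma)\,np_n,
\]
and part 1 follows. Now \eqref{e:good} gives
$\limsup_nP_n(G_n^c)\le\sigma(D_\eta)/\sigma(\Gamma)$. The events in
\eqref{e:alone} and \eqref{e:ends} do not depend on $\eta$, so letting
$\eta\downarrow0$ proves parts 3 and 4.

By part 1, the total variation distance between $P_n$ and
$P(\,\cdot\mid\tau_n<n)$ tends to $0$. It suffices to prove part 2 under the
latter measure. We have
\[
P(\tau_n=i,\ \xi_n\in F)=(1-\pi_n)^i\,P\bigl(\cA Z_0\in n(F\cap\Gamma)\bigr),
\qquad i\ge0,
\]
so $\tau_n$ and $\xi_n$ are independent, and remain so given $\{\tau_n<n\}$.
As $(1-\pi_n)^i\to1$ uniformly in $0\le i<n$, the conditional law of $\tau_n/n$
converges to that of $U$. For closed $F\subset\RR^d$, \eqref{e:port} gives
\[
\limsup_{n\to\infty}P(\xi_n\in F)
\le\frac{\sigma(F\cap\bar\Gamma)}{\sigma(\Gamma)}=\mu(F).
\]
Thus $\xi_n\Rightarrow X$, and the proposition is proved. \qed

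\medskip

We turn to Corollary~\ref{c:tight}. Part 4 with $\Psi=\Gamma$ shows that
$P_n(|L_n-n|>2m_n+2)\to0$ whenever $m_n\to\infty$ and $m_n/n\to0$. If the
corollary were false, there would be $\beta>0$ and $n_1<n_2<\cdots$ with
$n_k\ge k^2$ and $P_{n_k}(|L_{n_k}-n_k|>2k+2)>\beta$. The choice $m_n=k$ for
$n_k\le n<n_{k+1}$ would then give a contradiction. \qed

\section{Proof of Theorem \ref{t:pp}}\label{s:thm1}

Point processes on $\mathbb E$ converge weakly if their Laplace functionals
converge at every continuous $f:\mathbb E\to[0,\infty)$ with compact support
\citep[Proposition 3.19]{resnick1987}. Given such an $f$, choose $\rho>0$ so
that $f(s,x)=0$ whenever $|s|>1/\rho$ or $\|x\|\le\rho$. When \eqref{e:alone}
holds, $\int f\,dN_n=f(\tau_n/n,\xi_n)$. Parts 2 and 3 of
Proposition~\ref{p:key}, with $\Psi=\Gamma$, therefore give
\[
E\Bigl[e^{-\int f\,dN_n}\Bigm|B_0(n,\Gamma)\Bigr]\to Ee^{-f(U,X)} .
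\]
The limit is the Laplace functional of $\epsilon_{(U,X)}$. \qed

\section{Proof of Theorem \ref{t:cluster}}\label{s:thm2}

Put $h(u,x)=\one_\Psi(x)\,(u,1-u)$. By part 4 of Proposition~\ref{p:key}, with
$m=\lceil\sqrt n\,\rceil$, the difference between
$(J_n^{\Psi,+}/n,-J_n^{\Psi,-}/n)$ and $h(\tau_n/n,\xi_n)$ tends to $0$ in
$P_n$-probability. Since $\mu(\partial\Psi)=0$, the map $h$ is a.s.\ continuous
at $(U,X)$. By part 2 and the continuous mapping theorem,
$h(\tau_n/n,\xi_n)\Rightarrow h(U,X)$ under $P_n$. This is the assertion of the
theorem. \qed

\appendix
\section*{Appendix: Proof of Lemma \ref{l:exp}}

Fix $1<r<\min(\alpha,2)$, and let $\delta$ be so small that
$\kappa:=c\sqrt d\,\delta<r-1$. For every real $y$, the exponential series
gives
\[
e^y-1-y\le\sum_{k\ge2}\frac{|y|^k}{k!}\le\min(1,y^2)\,e^{|y|}\le|y|^re^{|y|}.
\]
Let $\theta\in\RR^d$ be a unit vector and $t=c\sqrt d\,(\log n)/n$. We apply
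the inequality to $Y=t\langle\theta,Z_0-\hat Z_0\rangle$. Here
$|Y|\le\kappa\log n$, and $|EY|\le tE\|\hat Z_0\|$ because $EZ_0=0$. By
\eqref{e:karamata},
\begin{align*}
Ee^Y&\le1+tE\|\hat Z_0\|+t^rn^\kappa E\|Z_0\|^r\\
&=1+O(p_n\log n)+O\bigl(n^{\kappa-r}(\log n)^r\bigr)=1+o(1/n).
\end{align*}
By independence, $Ee^{t\langle\theta,V_0\rangle}=(Ee^Y)^n\le1+o(1)$. Finally,
$\|V_0\|\le\sqrt d\,\max_\theta\langle\theta,V_0\rangle$, where $\theta$ ranges
over the $2d$ signed coordinate vectors. Hence
\[
E\exp\Bigl(\frac{c\log n}{n}\,\|V_0\|\Bigr)
\le\sum_\theta Ee^{t\langle\theta,V_0\rangle}\le2d+o(1),
\]
as required. \qed

\begin{thebibliography}{99}

\bibitem[Chakrabarty and Samorodnitsky(2024)]{chakrabarty2024}
Chakrabarty, A. and Samorodnitsky, G. (2024). Clustering of large deviations in
moving average processes: the short memory regime. \emph{Ann. Appl. Probab.}
\textbf{34}. arXiv:2208.04582.

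\bibitem[Davis and Resnick(1985)]{davis1985}
Davis, R. and Resnick, S. (1985). Limit theory for moving averages of random
variables with regularly varying tail probabilities. \emph{Ann. Probab.}
\textbf{13}, 179--195.

\bibitem[Fuk and Nagaev(1971)]{fuk1971}
Fuk, D. Kh. and Nagaev, S. V. (1971). Probability inequalities for sums of
independent random variables. \emph{Theory Probab. Appl.} \textbf{16},
643--660.

\bibitem[Hult et~al.(2005)]{hult2005}
Hult, H., Lindskog, F., Mikosch, T. and Samorodnitsky, G. (2005). Functional
large deviations for multivariate regularly varying random walks. \emph{Ann.
Appl. Probab.} \textbf{15}, 2651--2680.

\bibitem[Hult and Samorodnitsky(2010)]{hult2010}
Hult, H. and Samorodnitsky, G. (2010). Large deviations for point processes
based on stationary sequences with heavy tails. \emph{J. Appl. Probab.}
\textbf{47}, 1--40.

\bibitem[Mikosch and Samorodnitsky(2000)]{mikosch2000}
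Mikosch, T. and Samorodnitsky, G. (2000). The supremum of a negative drift
random walk with dependent heavy-tailed steps. \emph{Ann. Appl. Probab.}
\textbf{10}, 1025--1064.

\bibitem[Resnick(1987)]{resnick1987}
Resnick, S. I. (1987). \emph{Extreme Values, Regular Variation, and Point
Processes}. Springer, New York.

\bibitem[Wang and Samorodnitsky(2025)]{wang2025}
Wang, J. and Samorodnitsky, G. (2025). Clustering of large deviations events in
heavy-tailed moving average processes: the catastrophe principle in the
short-memory case. arXiv:2506.10256.

\bibitem[Wang and Samorodnitsky(2026)]{wang2026}
Wang, J. and Samorodnitsky, G. (2026). Clustering of large deviations in
heavy-tailed moving averages: the catastrophe principle in the long-memory
case. arXiv:2607.22878.

\end{thebibliography}

\end{document}
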